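# A SHORT PROOF THAT EVERY POSET EMBEDS INTO THE LATTICE OF COTORSION THEORIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Göbel, Shelah and Wallutis proved that every power set, and hence every poset, embeds into the lattice of cotorsion theories of abelian groups. We give a short proof in ZFC which needs neither a prediction principle nor a transfinite construction. The cotorsion theories are cogenerated by ladder system groups, and they are distinguished by groups of functions with non-stationary support.

## INTRODUCTION

All groups in this note are abelian, and Ext stands for $\operatorname{Ext}^1_{\mathbb Z}$.

For a class $\mathcal A$ of groups put
$$\mathcal A^\perp=\{H\mid \operatorname{Ext}(A,H)=0\text{ for all }A\in\mathcal A\},\qquad {}^\perp\mathcal A=\{G\mid \operatorname{Ext}(G,A)=0\text{ for all }A\in\mathcal A\}.$$
A *cotorsion theory*, a notion due to Salce [8], is a pair $(\mathcal F,\mathcal C)$ with $\mathcal F={}^\perp\mathcal C$ and $\mathcal C=\mathcal F^\perp$. Each group $G$ *cogenerates* the cotorsion theory $({}^\perp(G^\perp),G^\perp)$. The cotorsion theories form a lattice in which $(\mathcal F,\mathcal C)\le(\mathcal F',\mathcal C')$ means $\mathcal C\subseteq\mathcal C'$.

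Göbel, Shelah and Wallutis [5] showed that this lattice contains a copy of every partial order. We prove their theorem in the following form, which omits the assumption $|\alpha|^{\aleph_0}<\kappa$ $(\alpha<\kappa)$ made in [5].

**Main Theorem 3.1.** *For every set $I$ there is a map $\Phi$ from the power set $\mathcal P(I)$ into the lattice of cotorsion theories such that $\Phi(X)\le\Phi(Y)$ if and only if $X\subseteq Y$. Given any regular uncountable cardinal $\kappa\ge|I|$, each $\Phi(X)$ can be taken to be cogenerated by a single $\aleph_1$-free group of cardinality at most $\kappa$.*

The proof in [5] has three parts. The stationary Black Box and the $\Delta$-Lemma provide cogenerators without small cotorsion-free quotients. Test groups are then built by a transfinite sequence of pushouts, following Eklof and Trlifaj [3]. Finally, an induction along that sequence shows that the test groups are "locally $S$-free", which keeps the appropriate Ext groups from vanishing. A second proof was given by Asgharzadeh, Golshani and Shelah [1], who represent bipartite graphs by Ext with control over the cardinalities. It also uses a black box and iterated pushouts.

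We keep the outer frame of [5]: attach groups to disjoint stationary subsets of $\kappa$ and take their direct sums. The three parts above are replaced as follows. In §1 we obtain, as the kernel of a single homomorphism, a group $L$ with $\operatorname{Ext}(\mathbb Z^\kappa,L)=0$ and $\operatorname{Ext}(\mathbb Q,L)\ne0$. In §2 we write down generators for a group $G(S)\subseteq\mathbb Z^\kappa$, where $S\subseteq\kappa$ consists of ordinals of cofinality $\omega$. For $T\subseteq\kappa$, the test group $H(T)$ is the group of all functions $T\to L$ with non-stationary support. In §3 we compute Ext one coordinate at a time and obtain vanishing and non-vanishing together:

**Corollary 3.5.** *$\operatorname{Ext}(G(S),H(T))=0$ if and only if $S\cap T$ is not stationary.*

Several ingredients have predecessors. Groups like $L$ are known from the work of Göbel and Trlifaj [6] on almost cotorsion groups and can also be obtained from [3]. The groups $G(S)$ are the classical ladder system groups; see [2]. The criterion behind Corollary 3.5, Proposition 3.4, resembles the one used under the diamond principle for the Whitehead problem [2, Chapter XII]. Its "only if" half is a variant of an argument of Šaroch and Šťovíček on products with respect to a filter [9, Lemma 2.3 and Proposition 2.4]. The observation of this note is that for the cub filter restricted to $T$ the converse holds as well, and that this yields the embedding theorem at once.

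Apart from elementary homological algebra, the proof uses only the following textbook facts. Here, and throughout, $\kappa$ is a regular uncountable cardinal, $E=\{\delta<\kappa\mid \operatorname{cf}(\delta)=\omega\}$, and a *cub* is a closed unbounded subset of $\kappa$.

- The group $J_p$ of $p$-adic integers satisfies $\operatorname{Hom}(\mathbb Q,J_p)=0$, and $\operatorname{Ext}(A,J_p)=0$ for all torsion-free $A$. Every product of copies of $\mathbb Z$ is $\aleph_1$-free, that is, its countable subgroups are free. See [4].
- An intersection of fewer than $\kappa$ cubs is a cub. So is the diagonal intersection $\{\alpha<\kappa\mid\alpha\in C_\beta\text{ for all }\beta<\alpha\}$ of cubs $C_\beta$ $(\beta<\kappa)$. The set $E$ contains $\kappa$ pairwise disjoint stationary sets. See [7, Chapter 8].

## 1. An almost cotorsion group

We start with the group in which the functions of §3 take their values. It depends only on $\kappa$.

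**Lemma 1.1.** *There is a group $L$ such that $\operatorname{Ext}(\mathbb Z^\kappa,L)=0$ and $\operatorname{Ext}(\mathbb Q,L)\neq0$.*

*Proof.* Fix a prime $p$, let $\Lambda=\operatorname{Hom}(\mathbb Z^\kappa,\mathbb Q)$, and consider
$$D=\bigoplus_{f\in\Lambda}\mathbb Z^\kappa\ \subseteq\ M=\prod_{f\in\Lambda}J_p^{\,\kappa}.$$
Since $\mathbb Q$ is injective, the homomorphism $D\to\mathbb Q$ which equals $f$ on the summand with index $f$ extends to a homomorphism $\pi:M\to\mathbb Q$. By construction every homomorphism $\mathbb Z^\kappa\to\mathbb Q$ factors through $\pi$. In particular $\pi$ is onto.

Let $L=\ker\pi$. If $A$ is torsion-free, then $\operatorname{Ext}(A,M)=0$, so the sequence
$$\operatorname{Hom}(A,M)\longrightarrow\operatorname{Hom}(A,\mathbb Q)\longrightarrow\operatorname{Ext}(A,L)\longrightarrow0$$
is exact. For $A=\mathbb Z^\kappa$ the first map is onto, whence $\operatorname{Ext}(\mathbb Z^\kappa,L)=0$. For $A=\mathbb Q$ the first group is zero, whence $\operatorname{Ext}(\mathbb Q,L)\cong\mathbb Q$. □

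## 2. Ladder system groups

Next we describe the cogenerators. A *$\kappa$-filtration* of a group $A$ is an ascending chain $(A_\alpha)_{\alpha<\kappa}$ of subgroups of cardinality less than $\kappa$, with union $A$, such that $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ for limit ordinals $\alpha$. We regard the elements of $\mathbb Z^\kappa$ as functions on $\kappa$ and write $e_\beta$ $(\beta<\kappa)$ for the unit vectors.

**Construction 2.1.** For each $\delta\in E$ choose a *ladder*, that is, a sequence $\delta_0<\delta_1<\cdots$ with supremum $\delta$. The ladders of two different ordinals have only finitely many terms in common. For $n\in\omega$ put
$$y_{\delta,n}=\sum_{k\ge n}\frac{k!}{n!}\,e_{\delta_k}\in\mathbb Z^\kappa,$$
so that
$$y_{\delta,n}=e_{\delta_n}+(n+1)\,y_{\delta,n+1}.\tag{1}$$
For $S\subseteq E$ let
$$G=G(S)=\langle e_\beta,\ y_{\delta,n}\mid\beta<\kappa,\ \delta\in S,\ n\in\omega\rangle\subseteq\mathbb Z^\kappa .$$
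This group has cardinality $\kappa$, and the subgroups
$$G_\alpha=\langle e_\beta,\ y_{\delta,n}\mid\beta<\alpha,\ \delta\in S\cap\alpha,\ n\in\omega\rangle\qquad(\alpha<\kappa)$$
form a $\kappa$-filtration of it.

The set $S$ can be read off from the quotients $G/G_\alpha$.

**Lemma 2.2.** *Let $G=G(S)$ and $\alpha<\kappa$.*

(a) *If $\alpha\notin S$, then $G/G_\alpha$ embeds into $\mathbb Z^\kappa$.*

(b) *If $\alpha\in S$, then $\mathbb Q$ embeds into $G/G_\alpha$.*

*Proof.* (a) We show that $G_\alpha$ is the kernel of the restriction map $G\to\mathbb Z^{\kappa\setminus\alpha}$. It is clearly contained in this kernel. Conversely, let $x\in G$ have its support in $\alpha$. By (1), for large enough $n$ we can write
$$x=b+\sum_{\delta\in U}m_\delta\,y_{\delta,n},$$
where $b$ has finite support, $U\subseteq S$ is finite, and the $m_\delta$ are non-zero integers.

If $\delta\in U$, then $x(\delta_k)=m_\delta\,k!/n!\neq0$ for all large $k$. Hence $\delta\le\alpha$, and in fact $\delta<\alpha$ because $\alpha\notin S$. So the sum over $U$ lies in $G_\alpha$. It follows that the finite support of $b$ is contained in $\alpha$, and therefore $x\in G_\alpha$.

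(b) The support of any element of $G_\alpha$ is bounded below $\alpha$, while the support of a non-zero multiple of $y_{\alpha,n}$ is not. So the cosets $z_n=y_{\alpha,n}+G_\alpha$ have infinite order. By (1) they satisfy $z_n=(n+1)z_{n+1}$. Thus $1/n!\mapsto z_n$ defines an embedding of $\mathbb Q$. □

## 3. Embedding power sets

We now combine the two constructions to prove the theorem of [5].

**Main Theorem 3.1.** *For every set $I$ there is a map $\Phi$ from the power set $\mathcal P(I)$ into the lattice of cotorsion theories such that $\Phi(X)\le\Phi(Y)$ if and only if $X\subseteq Y$. Given any regular uncountable cardinal $\kappa\ge|I|$, each $\Phi(X)$ can be taken to be cogenerated by a single $\aleph_1$-free group of cardinality at most $\kappa$.*

Fix a group $L$ as in Lemma 1.1. For $T\subseteq\kappa$, we say that a statement holds for *almost all* $\alpha\in T$ if it holds for all $\alpha\in T\cap C$ for some cub $C$.

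**Definition 3.2.** For $T\subseteq\kappa$ let
$$H(T)=\{h\in L^T\mid h(\alpha)=0\text{ for almost all }\alpha\in T\}.$$

This is a subgroup of $L^T$. A homomorphism $\varphi:A\to L^T$ is the same thing as a family of homomorphisms $\varphi_\alpha:A\to L$ $(\alpha\in T)$. We first determine which families map into $H(T)$.

**Lemma 3.3.** *Let $(A_\alpha)_{\alpha<\kappa}$ be a $\kappa$-filtration of $A$ and let $\varphi:A\to L^T$ be a homomorphism. Then $\varphi(A)\subseteq H(T)$ if and only if $\varphi_\alpha(A_\alpha)=0$ for almost all $\alpha\in T$.*

*Proof.* The condition is sufficient, since each $a\in A$ lies in $A_\alpha$ for all large $\alpha$.

Conversely, let $\varphi(A)\subseteq H(T)$. For each $\beta<\kappa$ we have $|A_\beta|<\kappa$, so there is a cub $C_\beta$ such that $\varphi_\alpha(A_\beta)=0$ for all $\alpha\in T\cap C_\beta$. Almost every $\alpha\in T$ is a limit ordinal in the diagonal intersection of the $C_\beta$. For such an $\alpha$ the map $\varphi_\alpha$ vanishes on $\bigcup_{\beta<\alpha}A_\beta=A_\alpha$. □

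Applied to a free resolution, this lemma decides when Ext into $H(T)$ vanishes.

**Proposition 3.4.** *Let $G$ be a group with a $\kappa$-filtration $(G_\alpha)_{\alpha<\kappa}$ and with $\operatorname{Ext}(G,L)=0$. Then $\operatorname{Ext}(G,H(T))=0$ if and only if $\operatorname{Ext}(G/G_\alpha,L)=0$ for almost all $\alpha\in T$.*

*Proof.* Let $F$ be the free group with basis $\{x_g\mid g\in G\}$, and let $K$ be the kernel of the map $F\to G$, $x_g\mapsto g$. The subgroups $F_\alpha=\langle x_g\mid g\in G_\alpha\rangle$ and $K_\alpha=K\cap F_\alpha$ form $\kappa$-filtrations of $F$ and $K$. Moreover,
$$0\longrightarrow K/K_\alpha\longrightarrow F/F_\alpha\longrightarrow G/G_\alpha\longrightarrow0$$
is exact and $F/F_\alpha$ is free. Hence $\operatorname{Ext}(G/G_\alpha,L)=0$ is equivalent to the following statement.

$(*)_\alpha$ *Every homomorphism $K\to L$ vanishing on $K_\alpha$ extends to a homomorphism $F\to L$ vanishing on $F_\alpha$.*

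Suppose that $(*)_\alpha$ holds for almost all $\alpha\in T$, and let $\varphi:K\to H(T)$ be a homomorphism. By Lemma 3.3 we have $\varphi_\alpha(K_\alpha)=0$ for almost all $\alpha\in T$. So for almost all $\alpha\in T$ there is an extension $\psi_\alpha:F\to L$ of $\varphi_\alpha$ with $\psi_\alpha(F_\alpha)=0$. For the remaining $\alpha\in T$ let $\psi_\alpha:F\to L$ be any extension of $\varphi_\alpha$; one exists because $\operatorname{Ext}(G,L)=0$. Then $\psi=(\psi_\alpha)_{\alpha\in T}$ extends $\varphi$, and it maps $F$ into $H(T)$ by Lemma 3.3. Thus $\operatorname{Ext}(G,H(T))=0$.

Conversely, suppose that $\operatorname{Ext}(G,H(T))=0$. For $\alpha\in T$ let $\varphi_\alpha:K\to L$ be a counterexample to $(*)_\alpha$ if there is one, and let $\varphi_\alpha=0$ otherwise. In both cases $\varphi_\alpha(K_\alpha)=0$, so $\varphi=(\varphi_\alpha)_{\alpha\in T}$ maps $K$ into $H(T)$ by Lemma 3.3. By assumption $\varphi$ extends to some $\psi:F\to H(T)$. Lemma 3.3 gives $\psi_\alpha(F_\alpha)=0$ for almost all $\alpha\in T$. For these $\alpha$ the map $\varphi_\alpha$ is not a counterexample, so $(*)_\alpha$ holds. □

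**Corollary 3.5.** *Let $S\subseteq E$ and $T\subseteq\kappa$. Then $\operatorname{Ext}(G(S),H(T))=0$ if and only if $S\cap T$ is not stationary.*

*Proof.* The class ${}^\perp L$ is closed under subgroups, since $\operatorname{Ext}(-,L)$ turns monomorphisms into epimorphisms. By Lemma 1.1 it contains $\mathbb Z^\kappa$ but not $\mathbb Q$. Hence it contains $G=G(S)$, and by Lemma 2.2 it contains $G/G_\alpha$ exactly when $\alpha\notin S$. By Proposition 3.4, $\operatorname{Ext}(G,H(T))=0$ if and only if almost all $\alpha\in T$ lie outside $S$. □

*Proof of the Main Theorem 3.1.* Let $\kappa\ge|I|$ be regular and uncountable, and choose pairwise disjoint stationary sets $S_i\subseteq E$ $(i\in I)$. For $X,Y\subseteq I$ put
$$G_X=\bigoplus_{i\in X}G(S_i),\qquad H^Y=H\Big(\bigcup_{i\in I\setminus Y}S_i\Big).$$
The group $G_X$ has cardinality at most $\kappa$. It is $\aleph_1$-free, being a subgroup of a product of copies of $\mathbb Z$. By Corollary 3.5, $\operatorname{Ext}(G(S_i),H^Y)=0$ exactly when $i\in Y$. Therefore
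$$\operatorname{Ext}(G_X,H^Y)=0\iff X\subseteq Y.\tag{2}$$

If $X\subseteq Y$, then $G_X$ is a summand of $G_Y$, so $G_Y^\perp\subseteq G_X^\perp$. Conversely, if $G_Y^\perp\subseteq G_X^\perp$, then (2) gives first $H^Y\in G_Y^\perp\subseteq G_X^\perp$ and then $X\subseteq Y$.

Now let $\Phi(X)$ be the cotorsion theory cogenerated by $G_{I\setminus X}$. Then
$$\Phi(X)\le\Phi(Y)\iff G_{I\setminus X}^\perp\subseteq G_{I\setminus Y}^\perp\iff I\setminus Y\subseteq I\setminus X\iff X\subseteq Y.\qquad\square$$

Any poset $I$ embeds into $\mathcal P(I)$ by $i\mapsto\{j\in I\mid j\le i\}$. So every poset occurs among the singly cogenerated cotorsion theories. In particular there are ascending chains, descending chains and antichains of every size.

**Remark 3.6.** The test groups in [5] are themselves $\aleph_1$-free. The theorem does not require this, but it can be arranged here too, because we used only the two properties of $L$ stated in Lemma 1.1. By [3, Theorem 2] there is a group $L$ with $\operatorname{Ext}(\mathbb Z^\kappa,L)=0$ which is the union of a continuous chain starting with $\mathbb Z$ and having all successive quotients isomorphic to $\mathbb Z^\kappa$. This group is non-zero and $\aleph_1$-free, hence not cotorsion, so $\operatorname{Ext}(\mathbb Q,L)\neq0$. With this choice all groups in (2) are $\aleph_1$-free, since $\aleph_1$-freeness passes to products and subgroups.
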